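\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\newcommand{\head}[1]{\par\vspace{12pt}\noindent\textbf{#1}. }
\newcommand{\gap}{\par\vspace{12pt}}
\newcommand{\zero}{\mathbf{0}}

\title{Axioms on Equal Steps for Cardinal and Concave Utility in Alt's Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen Hosoya's theorems on the existence and concavity of Alt's utility. The domain may be any connected space, consistency is redundant, and continuity in one argument suffices. Apart from its instances on three alternatives, the crossover axiom can be replaced by the requirement that the intensity of $n$ equal steps is determined by that of one step. We determine exactly which sets of integers $n$ are sufficient. A cardinal representation is guaranteed if and only if the set contains two multiplicatively independent integers, such as $2$ and $3$. Under Gossen's first law, a concave utility function is guaranteed if and only if the set is nonempty.
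\end{abstract}

\section{Introduction}
Many arguments in welfare economics compare one improvement with another, and assume that repeating the same change in consumption yields weaker and weaker improvements. The theory of Alt (1936) gives such arguments a formal basis, by taking the ranking of improvements as primitive. In this framework, Hosoya (2022) proved that on a Hausdorff, separable, and path-connected space, the ranking is represented by the differences of a continuous function exactly when it satisfies three axioms: consistency, the crossover axiom, and continuity. He then showed that this function is concave exactly when a generalization of Gossen's first law holds.

Among these assumptions, the crossover axiom is the one that makes intensities additive. It applies to every quadruple of alternatives, and has no evident connection with diminishing intensity. Related theorems, such as those of Wakker (1988) and K\"obberling (2006), use a concatenation axiom of similar scope. It is thus natural to ask how much additivity is needed for a cardinal utility function, and how much is needed if we only want Gossen's law to justify a concave one.

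In this paper, we answer both questions for axioms on sequences of equally intense steps. Our principal axiom, $n$-replication, says that the total intensity of $n$ equal steps depends only on the intensity of one step. We also consider two weaker axioms, each of which involves a single sequence.

Our first result is an existence theorem on an arbitrary connected space (Theorem 1). It does not assume consistency, and it requires continuity in only one of the four arguments. The crossover axiom is imposed only on quadruples with a repeated entry, and the rest of it is replaced by replication for two multiplicatively independent integers. For example, doubling and tripling are enough.

Our second result is that a single integer is enough for concavifiability (Theorem 2). In this case the ranking may have no representation by utility differences. Nevertheless, even a local form of Gossen's law implies that the induced preference has a concave utility function.

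Finally, we show that these requirements are exact. For every collection of our axioms on equal steps, we decide which of the conclusions it implies (Theorem 3). We also characterize the topological spaces on which Hosoya's three axioms imply a representation (Theorem 4).

Subsections 2.1 and 2.2 contain the definitions and axioms. Subsection 2.3 treats existence, subsections 2.4 and 2.5 treat concavity, and subsection 2.6 treats sharpness. Section 3 compares the results with earlier work. The longer proofs are collected in the appendix.

\section{Results}
\subsection{Preliminaries: Alt's System and Its Utility Functions}
An \textbf{Alt's system} on a nonempty set $X$ is a complete and transitive relation $\ge$ on $X^2$. We denote the indifference class of $(x,y)$ by $[x,y]$, and call it the \textbf{intensity} of the change from $y$ to $x$. The intensities are linearly ordered by $\ge$. The \textbf{induced preference} is defined by
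\[x\succsim y\Leftrightarrow [x,y]\ge [y,y],\]
and $\succ$ and $\sim$ denote its asymmetric and symmetric parts.

A function $u:X\to\mathbb{R}$ may describe the system to three different degrees. It is a \textbf{representation} of $\ge$ if, for all $x,y,z,w$,
\[[x,y]\ge [z,w]\Leftrightarrow u(x)-u(y)\ge u(z)-u(w).\]
It is a \textbf{bisection utility} if, for all $x,y,z$,
\begin{equation}\label{BIS}
[z,y]\gtreqless [y,x]\Leftrightarrow u(z)-u(y)\gtreqless u(y)-u(x),
\end{equation}
which means that the same one of $>,=,<$ holds on both sides. It is a \textbf{utility function of} $\succsim$ if $x\succsim y\Leftrightarrow u(x)\ge u(y)$. Each property implies the next. A bisection utility ranks any two consecutive changes correctly, and these are the comparisons that occur in Gossen's law.

\subsection{Axioms}
We recall the three axioms of Hosoya (2022). \textbf{Consistency} requires that $x\succsim y\Leftrightarrow [x,z]\ge [y,z]$ for all $x,y,z$. The \textbf{crossover axiom} requires that
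\begin{equation}\label{CO}
[x,y]=[z,w]\Leftrightarrow [x,z]=[y,w]
\end{equation}
for all $x,y,z,w$. When $X$ is a topological space, \textbf{continuity} requires that $\ge$ be a closed subset of $X^4$. We discard the first axiom and weaken the other two.

\head{Definition 1} An Alt's system on a topological space satisfies \textbf{weak continuity} if, for all $y,z,w$, the sets $\{x\,|\,[x,y]\ge [z,w]\}$ and $\{x\,|\,[x,y]\le [z,w]\}$ are closed.

\head{Definition 2} An Alt's system satisfies \textbf{three-point crossover} if (\ref{CO}) holds whenever two of $x,y,z,w$ coincide. It is \textbf{regular} if it satisfies both weak continuity and three-point crossover.

\gap
Three-point crossover, applied to $[x,y]=[x,y]$, shows that $[x,x]$ does not depend on $x$. We denote this intensity by $\zero$. Checking the six possible coincidences, we find that the remaining content of the axiom is
\begin{gather}
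[x,z]=[y,z]\Leftrightarrow [x,y]=\zero\Leftrightarrow [z,x]=[z,y],\label{SUB}\\
[z,y]=[y,x]\Leftrightarrow [x,y]=[y,z].\label{REV}
\end{gather}
That is, indifferent alternatives are exactly the interchangeable ones, and whether $y$ is halfway between $x$ and $z$ does not depend on the direction of travel.

A sequence $a_0,\dots,a_k$ is called \textbf{standard} if $[a_{i+1},a_i]$ does not depend on $i$. This common intensity is its \textbf{step}.

\head{Definition 3} Let $n\ge 2$ be an integer. An Alt's system satisfies
\begin{enumerate}[i)]
\item \textbf{$n$-replication} if $[a_n,a_0]=[b_n,b_0]$ for any two standard sequences $a_0,\dots,a_n$ and $b_0,\dots,b_n$ with the same step;
\item \textbf{$n$-crossover} if $[a_n,a_0]=[a_{n+1},a_1]$ for every standard sequence $a_0,\dots,a_{n+1}$;
\item \textbf{$n$-balance} if $[a_n,a_0]=[a_{2n},a_n]$ for every standard sequence $a_0,\dots,a_{2n}$.
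\end{enumerate}

For every $n$, we have
\begin{equation}\label{IMP}
\mbox{crossover axiom}\Rightarrow n\mbox{-replication}\Rightarrow n\mbox{-crossover}\Rightarrow n\mbox{-balance}.
\end{equation}
Indeed, if two standard sequences have the same step, then (\ref{CO}) gives $[a_{i+1},b_{i+1}]=[a_i,b_i]$ for all $i$. Hence $[a_n,b_n]=[a_0,b_0]$, and (\ref{CO}) gives $[a_n,a_0]=[b_n,b_0]$. For the second implication, take $b_i=a_{i+1}$. For the third, apply $n$-crossover $n$ times.

\subsection{Result for the Existence of Cardinal Utility}
Two integers $m,n\ge 2$ are \textbf{multiplicatively independent} if $\log m/\log n$ is irrational.

\head{Theorem 1} Let $\ge$ be an Alt's system on a connected topological space $X$.
\begin{enumerate}[(a)]
\item Suppose that $\ge$ is regular. Then it has a continuous bisection utility $u$ if and only if it satisfies $n$-balance for two multiplicatively independent values of $n$. In this case, every bisection utility is a positive affine transform of $u$.
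\item The following statements are equivalent.
\begin{enumerate}[1)]
\item The system has a continuous representation.
\item It satisfies weak continuity and the crossover axiom.
\item It is regular and satisfies $2$-replication and $3$-replication.
\item It is regular, satisfies $n$-balance for two multiplicatively independent values of $n$, and satisfies either $n$-replication for some $n$ or $n$-crossover for infinitely many $n$.
\end{enumerate}
\end{enumerate}

The proof is given in the appendix. By (\ref{IMP}) and 4), the integers $2$ and $3$ in 3) can be replaced by any multiplicatively independent pair.

\subsection{A Local Form of Gossen's First Law}
By a \textbf{convex domain}, we mean a nonempty convex subset $X$ of a real vector space, with any topology that makes all maps $t\mapsto (1-t)x+ty$ from the unit interval to $X$ continuous. A convex domain is connected. Every convex subset of a topological vector space is an example. If no topology is given, we may take the finest one with the above property, and then all continuity requirements concern line segments only.

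Hosoya's \textbf{generalized Gossen's first law} states that $[y,y-d]\ge [y+d,y]$ whenever $y\pm d\in X$. We need this only for small changes.

\head{Definition 4} An Alt's system on a convex domain satisfies the \textbf{local Gossen law} if, whenever $d\neq 0$ and $y\pm d\in X$,
\[[y,y-td]\ge [y+td,y]\]
for all sufficiently small $t>0$. It satisfies the \textbf{strong local Gossen law} if the same holds with strict inequality.

\gap
How small $t$ must be may depend on $y$ and $d$ in an arbitrary way.

\subsection{Result for Concavifiability}
\head{Theorem 2} Let $X$ be a convex domain.
\begin{enumerate}[(a)]
\item A relation $\succsim$ on $X$ has a continuous and concave (resp.\ strictly concave) utility function if and only if it is induced by a regular Alt's system that satisfies the local (resp.\ strong local) Gossen law and $n$-balance for at least one $n$.
\item A continuous bisection utility of a regular Alt's system on $X$ is concave (resp.\ strictly concave) if and only if the system satisfies the local (resp.\ strong local) Gossen law.
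\end{enumerate}

Part (b) applies in particular to every continuous representation, and so contains Theorem 2 of Hosoya (2022). In part (a), the system need not have a bisection utility. The following substitute, which is proved in the appendix, is enough.

\head{Proposition 1} Suppose that a regular Alt's system on a connected space satisfies $n$-balance for some $n$. Then there exist a continuous utility function $u$ of $\succsim$ and a set $\Lambda$ of positive numbers with $\inf\Lambda=0$ such that, for all $\lambda\in\Lambda$ and $x\prec y\prec z$,
\begin{equation}\label{SCALE}
u(y)-u(x)<\lambda<\frac{u(z)-u(x)}{2}\ \Rightarrow\ [z,y]>[y,x].
\end{equation}

\head{Proof of Theorem 2} The `only if' part of (b) follows from (\ref{BIS}). That of (a) follows by taking the system represented by the given utility function.

For the converses, suppose that the local Gossen law holds. In case (a), take $u$ and $\Lambda$ from Proposition 1. In case (b), the given $u$ satisfies (\ref{SCALE}) with $\Lambda=\,]0,\infty[$.

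Suppose that $u$ is not concave. Then, for some $p,q\in X$, the continuous function
\[s\mapsto u((1-s)p+sq)-(1-s)u(p)-su(q)\]
has a negative minimum on the unit interval. Let $s_0\in\,]0,1[$ be its smallest minimizer, and put $y=(1-s_0)p+s_0q$ and $d=q-p$. For all small $t>0$,
\begin{equation}\label{BUMP}
u(y+td)+u(y-td)>2u(y).
\end{equation}
Name the two points $y\pm td$ as $x_t,z_t$ so that $u(x_t)\le u(z_t)$. Then $z_t\succ y$. The local Gossen law for the directions $d$ and $-d$ gives, for all small $t$,
\begin{equation}\label{LG}
[y,x_t]\ge [z_t,y]>\zero,
\end{equation}
and thus $x_t\prec y\prec z_t$. Define
\[\alpha(t)=u(y)-u(x_t),\qquad \beta(t)=\frac{u(z_t)-u(x_t)}{2}.\]
These functions are continuous and tend to $0$ as $t\downarrow 0$, and $0<\alpha(t)<\beta(t)$ by (\ref{BUMP}). By the intermediate value theorem, $(\alpha(t)+\beta(t))/2\in\Lambda$ for some arbitrarily small $t$. For such a $t$, (\ref{SCALE}) contradicts (\ref{LG}). Hence $u$ is concave.

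Now suppose that the strong law holds. A concave function that is not strictly concave is affine on some nondegenerate segment. In case (b), this is excluded by (\ref{BIS}). In case (a), the strong law shows that $u$ is not constant on any nondegenerate segment. If the concave function $-e^{-u}$ were affine on such a segment, then $u$ would be strictly convex there, which is impossible. Thus $-e^{-u}$ is a strictly concave utility function of $\succsim$. $\blacksquare$

\subsection{Results for the Sharpness of the Assumptions}
Let $R,C,B$ be sets of integers greater than $1$. We call an Alt's system an \textbf{$(R,C,B)$-system} if it is regular and satisfies $n$-replication for all $n\in R$, $n$-crossover for all $n\in C$, and $n$-balance for all $n\in B$.

\head{Theorem 3} Let $S=R\cup C\cup B$.
\begin{enumerate}[(a)]
\item Every $(R,C,B)$-system on a convex domain that satisfies generalized Gossen's first law induces a preference with a concave utility function if and only if $S\neq\emptyset$.
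\item Every $(R,C,B)$-system on a connected space has a bisection utility if and only if $S$ contains two multiplicatively independent integers.
\item Every $(R,C,B)$-system on a connected space has a representation if and only if $S$ contains two multiplicatively independent integers and, in addition, $R$ is nonempty or $C$ is infinite.
\end{enumerate}
Whenever one of these conditions fails, there is a counterexample on a compact convex subset of $\mathbb{R}$ or $\mathbb{R}^2$ that satisfies consistency, continuity, and generalized Gossen's first law.

\gap
Our last result concerns the domain.

\head{Theorem 4} Let $X$ be a nonempty topological space.
\begin{enumerate}[(a)]
\item Every Alt's system on $X$ that satisfies the crossover axiom and continuity has a continuous representation if and only if $X$ is connected.
\item Every Alt's system on $X$ that satisfies consistency, the crossover axiom, and continuity has a continuous representation if and only if either $X$ is connected or no continuous real function on $X$ takes more than two values.
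\end{enumerate}

Both theorems are proved in the appendix.

\section{Remarks}
The combination of consistency, the crossover axiom, and continuity is due to Shapley (1975), whose domain was an interval. Hosoya (2022) treated Hausdorff, separable, and path-connected spaces, and asked whether connectedness could replace path-connectedness. Caldini (2023) extended Shapley's theorem to connected and separable spaces. Theorem 1 contains these existence results, and Theorem 4(b) gives the full range of spaces on which they hold.

A second line of work, which includes Alt (1936) and Krantz et al.\ (1971), is based on concatenation. Wakker (1988) used it to obtain a representation on connected spaces. K\"obberling (2006) gave a general algebraic theorem, in which concatenation is required only in the form
\begin{equation}\label{CON}
[x,y]=[x',y'],\ [y,z]=[y',z']\ \Rightarrow\ [x,z]=[x',z'],
\end{equation}
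along with neutrality, weak separability, solvability, and an Archimedean axiom. In view of these papers, the passage to connected spaces is not by itself our main contribution. The main difference lies in the additivity assumption. Neutrality and weak separability give (\ref{SUB}), and (\ref{CON}) then gives (\ref{REV}) in our setting.\footnote{Lemma 1 below does not use (\ref{REV}). If $[z,y]=[y,x]$, this lemma shows that $[x,y]$ and $[y,z]$ lie on the same side of $\zero$, and so provides either $x'$ with $[x',y]=[y,z]$ or $y'$ with $[y',z]=[x,y]$. By (\ref{CON}), $x'\sim x$ or $y'\sim y$, respectively, and hence $[x,y]=[y,z]$.} By induction, (\ref{CON}) also gives $n$-replication for every $n$. Theorem 1 needs replication for just two integers, and Theorem 3 says which integers will do. On the other hand, the algebraic theorems cover domains such as the integers, which Theorem 1 does not.

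Condition (\ref{REV}) cannot be omitted. On $\{x\in\mathbb{R}\,|\,1\le x\le 2\}$, rank the pair $(x,y)$ by $x-y$ if $x\ge y$, and by $x^2-y^2$ otherwise. This system satisfies consistency, continuity, (\ref{SUB}), and $n$-replication for all $n$, but it has no representation.

Kannai (1977) characterized concavifiable preferences in ordinal terms. Hosoya's condition is easier to interpret, but it presupposes that intensities are utility differences. Theorem 2(a) keeps the interpretation and removes this presupposition. It therefore applies also to non-additive intensities, such as those studied by Gerasimou (2021), provided that they satisfy its axioms.

Several of our tools are borrowed. Measuring by counting the terms of fine standard sequences is H\"older's method; see Krantz et al.\ (1971). The fact that consecutive numbers of the form $m^in^j$ have ratios tending to one is familiar from Furstenberg (1967). The connectedness arguments in Lemma 1 are in the manner of Eilenberg (1941), and the choice of a minimizer in the proof of Theorem 2 is the classical argument for symmetric second differences. The first implication in (\ref{IMP}) follows the proof of Lemma 5 of Hosoya (2022). Finally, $2$-balance corresponds to the balancing property of means studied by Aumann (1937), from which we take the name; see also Kiss (2020).

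\appendix
\section{Proofs}
\subsection{Proofs of Two Lemmas}
In this subsection and the next, $X$ is connected and $\ge$ is regular.

\head{Lemma 1} The following statements hold.
\begin{enumerate}[i)]
\item The relation $\succsim$ is a weak order with closed upper and lower contour sets, and $x\succ y\Leftrightarrow [x,y]>\zero\Leftrightarrow [y,x]<\zero$.
\item For all $x,y,z$, we have $x\succsim y\Leftrightarrow [x,z]\ge [y,z]\Leftrightarrow [z,y]\ge [z,x]$.
\item If $t$ is an intensity and $[x_1,y]\le t\le [x_2,y]$, then $[x,y]=t$ for some $x$.
\item If $x\prec z$, then $x\prec y\prec z$ for some $y$.
\end{enumerate}

\head{Proof} Give the set of intensities the order topology. By weak continuity, each map $z\mapsto [z,y]$ is continuous. If $f,g$ are continuous maps from $X$ to a linearly ordered space, then $\{f>g\}$ and $\{f<g\}$ are open. Hence, if $f$ and $g$ never agree, one of them is everywhere greater than the other. Taking $g$ constant proves iii).

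If $[x,y]\neq\zero$, then by (\ref{SUB}) the maps $z\mapsto [z,y]$ and $z\mapsto [z,x]$ never agree, and we can find the greater one by evaluating at $z=x$. If $[x,y]=\zero$, they coincide. Thus, for every $z$,
\[[x,y]\gtreqless\zero\Leftrightarrow [z,y]\gtreqless [z,x].\]
Together with weak continuity, this proves i) and the equivalence of the first and third statements in ii). If $x\prec z$, the disjoint, nonempty, and closed sets $\{y\,|\,y\precsim x\}$ and $\{y\,|\,y\succsim z\}$ cannot cover $X$, which proves iv).

By (\ref{SUB}), it remains to exclude the case in which $x\succ y$ and $[x,z]<[y,z]$. If $x\succsim z\succsim y$, this contradicts $[x,z]\ge\zero\ge [y,z]$. If $y\succ z$, consider
\[W=\{w\,|\,w\prec y,\ [w,z]<[x,z]\}.\]
This set is open, contains $z$, and does not contain $y$. It is unchanged if both inequalities are made weak, because $w\sim y$ implies $[w,z]>[x,z]$, and $[w,z]=[x,z]$ implies $w\sim x\succ y$. Thus $W$ is also closed, contradicting connectedness. If $z\succ x$, the same argument applies to $\{w\,|\,w\succ x,\ [w,z]>[y,z]\}$, which contains $z$ but not $x$. $\blacksquare$

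\gap
We use i) and ii) below without further mention.

\head{Lemma 2} Let $w\prec z$ and $N\ge 1$, and let finitely many pairs $(x_j,y_j)$ with $w\precsim x_j\prec y_j\precsim z$ be given. Then there is a standard sequence $a_0,\dots,a_k$ with $k\ge 1$ such that
\[w=a_0\prec a_1\prec\dots\prec a_k\prec z,\qquad [z,a_k]\le [a_1,a_0],\]
and at least $N$ of its terms lie strictly between $x_j$ and $y_j$, for each $j$.

\head{Proof} Subdividing the pairs by Lemma 1 iv), we may assume that $N=1$. Let $t$ be the least of $[z,w]$ and the intensities $[y_j,x_j]$. By iii) and iv), there is $a_1$ with $w\prec a_1\prec z$ such that $s=[a_1,w]$ is less than $t$. As long as $[z,a_i]>s$, use iii) to choose $a_{i+1}$ with $[a_{i+1},a_i]=s$. Then $a_i\prec a_{i+1}\prec z$.

Suppose that this procedure never stops. By (\ref{REV}), $s'=[a_i,a_{i+1}]$ does not depend on $i$, and $s'<\zero$. The set $W=\bigcup_i\{x\,|\,x\prec a_i\}$ is open and nonempty, and $z\notin W$. Hence some $c\notin W$ belongs to its closure. If $x\prec a_i$, then
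\[[x,c]<[a_i,c]\le [a_i,a_{i+1}]=s'.\]
Weak continuity yields $[c,c]\le s'<\zero$, which is absurd. Thus the procedure stops at some $a_k$ with $[z,a_k]\le s$.

Put $a_{k+1}=z$. If no term lies strictly between $x_j$ and $y_j$, then $a_i\precsim x_j\prec y_j\precsim a_{i+1}$ for some $i\le k$. This gives $[y_j,x_j]\le s<t$, a contradiction. $\blacksquare$

\subsection{Proof of Proposition 1}
If all alternatives are indifferent, a constant function works. Hence we fix $p\prec q$.

Let $M$ be the set of all $N\ge 2$ for which $N$-balance holds. If $m,n\in M$, then every $m$-th term of a standard sequence forms a standard sequence, and applying $n$-balance to it shows that $mn\in M$. For $c>0$, let $N(c)$ be the least element of $M$ greater than $c$, and define
\[\rho=\limsup_{c\to\infty}\frac{N(c)}{c}.\]
Because $M$ contains all powers of some $n$, we have $1\le\rho\le n$.

Let $\mathscr{A}$ be the set of all finite, strictly increasing standard sequences. If $X$ has a least element for $\succsim$, we include only the sequences that start at a least element. For $A=(a_i)\in\mathscr{A}$, define
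\[\nu_A(x)=\#\{i\,|\,a_i\precsim x\},\qquad c_A(x,y)=\nu_A(y)-\nu_A(x).\]
By Lemma 2, the sets $\{A\,|\,c_A(x,y)\ge N\}$, where $x\prec y$ and $N\ge 1$, have the finite intersection property. Fix an ultrafilter on $\mathscr{A}$ that contains them. We write $\lim_A$ for limits along it in the extended real line, and say that a property holds for \emph{almost all} $A$ if it holds on a member of it. Then $\lim_Ac_A(x,y)=\infty$ whenever $x\prec y$. For each $x$, almost all $A$ have a term $a_i\precsim x$. If $x$ is not a greatest element, almost all $A$ also have a term $a_j\succ x$.

\head{Lemma 3} Let $x\prec y\prec z$. For almost all $A$, every $N\in M$ with $2N\le c_A(x,z)$ has the following properties.
\begin{enumerate}[i)]
\item If $c_A(x,y)<N$, then $[z,y]>[y,x]$.
\item If $c_A(y,z)<N$ and $z$ is not greatest, then $[z,y]<[y,x]$.
\end{enumerate}

\head{Proof} For i), let $a_i$ be the last term with $a_i\precsim x$. Then $a_{i+2N}$ exists and $y\prec a_{i+N}\prec a_{i+2N}\precsim z$. By $N$-balance,
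\[[y,x]<[a_{i+N},a_i]=[a_{i+2N},a_{i+N}]<[z,y].\]
For ii), let $a_j$ be the first term with $a_j\succ z$. Then $a_{j-2N}$ exists and $x\prec a_{j-2N}\prec a_{j-N}\precsim y$. Thus
\[[z,y]<[a_j,a_{j-N}]=[a_{j-N},a_{j-2N}]<[y,x],\]
as required. $\blacksquare$

\gap
If $[z,y]\le [y,x]$, then i) shows that $c_A(x,z)<2N(c_A(x,y))$ for almost all $A$. We can use ii) in the same way. Hence, for $x\prec y\prec z$,
\begin{align}
[z,y]\le [y,x]\ &\Rightarrow\ \lim_A\frac{c_A(x,z)}{c_A(x,y)}\le 2\rho,\label{UP}\\
[z,y]\ge [y,x],\ z\mbox{ not greatest}\ &\Rightarrow\ \lim_A\frac{c_A(x,z)}{c_A(y,z)}\le 2\rho.\label{DOWN}
\end{align}

\head{Lemma 4} If $x\prec y$ and $x'\prec y'$, then $0<\lim_Ac_A(x',y')/c_A(x,y)<\infty$.

\head{Proof} By symmetry, it suffices to prove finiteness. Choose $w\precsim x,x'$ and $z\succsim y,y'$. Lemma 2 gives a standard sequence $w=b_0\prec\dots\prec b_k\prec z$ such that $[z,b_k]\le [b_1,b_0]$ and $x\prec b_j\prec b_{j+1}\prec y$ for some $j\le k-1$. Put $b_{k+1}=z$ and $d_i(A)=c_A(b_i,b_{i+1})$. By (\ref{UP}), $\lim_Ad_i/d_{i-1}<\infty$ for $1\le i\le k$. By (\ref{DOWN}), $\lim_Ad_{i-1}/d_i<\infty$ for $1\le i\le k-1$. Therefore $\lim_Ad_i/d_j<\infty$ for every $i$. The claim follows because $c_A(x',y')\le d_0+\dots+d_k$ and $d_j\le c_A(x,y)$. $\blacksquare$

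\gap
Define
\[u(x)=\lim_A\frac{c_A(p,x)}{c_A(p,q)}.\]
By Lemma 4, $u$ is real-valued and is a utility function of $\succsim$. Moreover, $u(y)-u(x)=\lim_Ac_A(x,y)/c_A(p,q)$. Thus the conclusions of (\ref{UP}) and (\ref{DOWN}) can be written, respectively, as
\begin{equation}\label{UD}
u(z)-u(x)\le 2\rho(u(y)-u(x)),\qquad u(z)-u(x)\le 2\rho(u(z)-u(y)).
\end{equation}

We show that $u$ is continuous. Suppose that $x$ is not least, and let $\alpha=\sup_{y\prec x}u(y)$. Given $\varepsilon>0$, choose $w\prec x$ with $u(w)>\alpha-\varepsilon$. Lemma 2 gives $w\precsim a_{k-1}\prec a_k\prec x$ with $[x,a_k]\le [a_k,a_{k-1}]$. By the first inequality in (\ref{UD}),
\[u(x)-\alpha\le u(x)-u(a_{k-1})\le 2\rho(u(a_k)-u(a_{k-1}))\le 2\rho\varepsilon.\]
Hence $u(x)=\alpha$. Next, suppose that $x$ is not greatest, and let $\beta=\inf_{y\succ x}u(y)$. Choose $z\succ x$ with $u(z)<\beta+\varepsilon$. Lemma 2 gives a standard sequence $x,a_1,a_2$ with $x\prec a_1\prec a_2\prec z$. By the second inequality in (\ref{UD}),
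\[\beta-u(x)\le u(a_2)-u(x)\le 2\rho(u(a_2)-u(a_1))\le 2\rho\varepsilon.\]
Hence $u(x)=\beta$. Since the strict contour sets of $\succsim$ are open, these two facts imply that $u$ is continuous.

Finally, for $\varepsilon>0$, put $N_A=N(\varepsilon c_A(p,q))$ and $\lambda_\varepsilon=\lim_AN_A/c_A(p,q)$. Then $\varepsilon\le\lambda_\varepsilon\le\rho\varepsilon$. If the premise of (\ref{SCALE}) holds for $\lambda_\varepsilon$, then $c_A(x,y)<N_A$ and $2N_A<c_A(x,z)$ for almost all $A$, and Lemma 3 gives $[z,y]>[y,x]$. Thus $\Lambda=\{\lambda_\varepsilon\,|\,\varepsilon>0\}$ has the required properties. $\blacksquare$

\subsection{Proof of Theorem 1}
If a regular system makes all alternatives indifferent, then all intensities equal $\zero$, and its representations and its bisection utilities are exactly the constants. We disregard this case.

We will use the \emph{reversed system}, obtained by reversing the order of the intensities. This operation preserves regularity, standard sequences, and the axioms of Definition 3. By Lemma 1, it reverses the induced preference of a regular system.

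\head{Proof of (a)} A bisection utility maps standard sequences to arithmetic progressions, and so its existence implies $n$-balance for every $n$.

Conversely, suppose that $M$ contains multiplicatively independent integers $m,n$. The multiples of $\log n$ are dense modulo $\log m$. Hence, for every $\varepsilon>0$, there is $J$ such that every interval of length $\varepsilon$ contains a number $i\log m+j\log n$ with $i\in\mathbb{Z}$ and $0\le j\le J$. If the interval lies to the right of $J\log n$, then $i>0$, and $m^in^j\in M$. Therefore $\rho=1$.

Let $u$ be the function constructed above. Its range $I=u(X)$ is an interval. For $x\prec y\prec z$, put
\[\Delta(x,y,z)=u(z)-2u(y)+u(x).\]
By (\ref{UD}), $[z,y]\le [y,x]$ implies $\Delta(x,y,z)\le 0$. If $z$ is not greatest, then $[z,y]\ge [y,x]$ implies $\Delta(x,y,z)\ge 0$.

First, we claim that
\begin{equation}\label{POS}
[z,y]>[y,x]\Leftrightarrow\Delta(x,y,z)>0.
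\end{equation}
We already know the implication from right to left. If $[z,y]>[y,x]$, Lemma 1 gives $z'$ with $y\prec z'\prec z$ and $[z',y]=[y,x]$. Then $\Delta(x,y,z)>\Delta(x,y,z')\ge 0$.

Second, we claim that
\begin{equation}\label{NEG}
[z,y]<[y,x]\Leftrightarrow\Delta(x,y,z)<0.
\end{equation}
If $\Delta(x,y,z)<0$, choose $x'$ with $x\prec x'\prec y$ and $\Delta(x',y,z)=0$. By (\ref{POS}), $[z,y]\le [y,x']<[y,x]$. Conversely, let $[z,y]<[y,x]$. If $z$ is not greatest, Lemma 1 gives $z'\succ z$ with $[z',y]\le [y,x]$, and so $\Delta(x,y,z)<\Delta(x,y,z')\le 0$. If $z$ is greatest, use Lemma 1 to choose first $y'$ and then $z'$ such that
\[x\prec y'\prec y,\qquad y'\prec z'\prec z,\qquad [z',y']=[z,y]<[y',x].\]
The case just treated gives $\Delta(x,y',z')<0$. Hence $\Delta(x',y',z')=0$ for some $x'$ with $x\prec x'\prec y'$. By (\ref{POS}),
\[[z,y]=[z',y']\le [y',x']<[y,x'],\]
and so $\Delta(x,y,z)<\Delta(x',y,z)\le 0$. This proves (\ref{NEG}).

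Thus $u$ satisfies (\ref{BIS}) when $x\prec y\prec z$. Applying this result to the reversed system and changing the sign, we obtain a utility function $v$ of $\succsim$ that satisfies (\ref{BIS}) when $x\succ y\succ z$. Write $v=\psi\circ u$, where $\psi:I\to\mathbb{R}$ is strictly increasing. If $x\prec y\prec z$ and $u(y)$ is the average of $u(x)$ and $u(z)$, then $[z,y]=[y,x]$. By (\ref{REV}), $[x,y]=[y,z]$, and so $v(y)$ is the average of $v(x)$ and $v(z)$. Hence $\psi$ preserves midpoints. Being monotone, it is affine. Therefore $u$ satisfies (\ref{BIS}) also when $x\succ y\succ z$.

In every other case, either $y\succsim x,z$ or $y\precsim x,z$. Then $[z,y]$ and $[y,x]$ lie weakly on opposite sides of $\zero$, and (\ref{BIS}) follows from Lemma 1 i). Thus $u$ is a bisection utility. Any other one is a strictly increasing, midpoint-preserving transform of $u$, and hence a positive affine transform. $\blacksquare$

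\head{Proof of (b)} Clearly 1) implies 2), and (\ref{IMP}) shows that 2) implies 3) and that 3) implies 4).

Assume 4), and take a continuous bisection utility $u$. By (\ref{SUB}), $[x,y]$ depends only on $u(x)$ and $u(y)$. Hence we may regard $\ge$ as a system on the interval $I=u(X)$. By (\ref{BIS}), its standard sequences are exactly the arithmetic progressions in $I$. We claim that, for $x,y,z,w\in I$,
\begin{equation}\label{LONG}
x-y>z-w>0\ \Rightarrow\ [x,y]>[z,w].
\end{equation}

Suppose first that $n$-replication holds. By induction, $N$-replication holds for every power $N$ of $n$. Put $h=(x-y)/N$ and $h'=(z-w)/N$. If $N$ is large, more than $N$ points $r\in w+h'\mathbb{Z}$ satisfy $y\le r<x$. Hence there are such a point $r$ and $i\in\{0,\dots,N-1\}$ with
\[y+ih\le r<r+h'<y+(i+1)h.\]
Since arithmetic progressions are standard,
\[[w+h',w]=[r+h',r]<[y+(i+1)h,y+ih]=[y+h,y].\]
By Lemma 1, $[w+h',w]=[y+h'',y]$ for some $h''$ with $0<h''<h$. Then $N$-replication gives $[z,w]=[y+Nh'',y]<[x,y]$.

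Suppose next that $n$-crossover holds for infinitely many $n$. Choose such an $n$ for which $\delta=(z-w)/n$ is less than $(x-y)-(z-w)$. By $n$-crossover, $[z+i\delta,w+i\delta]$ is the same for all integers $i$ such that both points belong to $I$. Choose $i$ with $y\le w+i\delta<y+\delta$. Then $z+i\delta<x$, and so $[z,w]=[z+i\delta,w+i\delta]<[x,y]$. This proves (\ref{LONG}).

If $x-y=z-w>0$ and $[x,y]>[z,w]$, then $[x',y]=[z,w]$ for some $x'$ with $y<x'<x$, contradicting (\ref{LONG}). Hence utility differences rank all intensities above $\zero$ correctly. The same argument for the reversed system and $-u$ covers the intensities below $\zero$, and Lemma 1 i) covers the remaining comparisons. Thus $u$ is a representation. $\blacksquare$

\subsection{Proof of Theorem 3}
The `if' parts follow from (\ref{IMP}) and Theorems 1 and 2.

Our three counterexamples have a common form. Let $J$ be a compact interval. For $b>a$ in $J$, let $F(b,a)$ be positive, continuous, strictly increasing in $b$, and strictly decreasing in $a$, and suppose that it tends to $0$ as $b-a\to 0$. Extend $F$ to $J^2$ by $F(a,a)=0$ and $F(a,b)=-F(b,a)$. Given a continuous function $v:X\to J$, rank the pairs $(x,y)$ by $F(v(x),v(y))$. This system satisfies consistency, continuity, (\ref{SUB}), and (\ref{REV}). In particular, it is regular, and $v$ is a utility function of $\succsim$. By the antisymmetry of $F$, the axioms of Definition 3 need only be checked for increasing sequences, and Gossen's law only when $v(y-d)\le v(y+d)$.

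\head{Counterexample for (a)} Let $S=\emptyset$. We use the function
\[\tau(s)=\sum_{k=0}^\infty 2^{-k}\,\mathrm{dist}(2^ks,\mathbb{Z}),\]
which is continuous and nowhere differentiable (Takagi, 1903). For $0<\delta\le 1/4$,
\begin{equation}\label{TAK}
|\tau(s+\delta)-\tau(s)|\le\sum_{k=0}^\infty\min\{\delta,2^{-k-1}\}\le\delta\Big(\log_2\frac1\delta+2\Big)\le 3\delta\log\frac1\delta.
\end{equation}
Let $J=\{s\,|\,0\le s\le 1/4\}$ and $g(s)=s+\frac16\int_0^s\tau(r)dr$, so that $g'\ge 1$. Define
\[X=J\times g(J),\qquad v(x)=\min\{x_1,g^{-1}(x_2)\},\]
and $F(b,a)=(b-a)^{1+a}$ for $b>a$. This $F$ has the properties listed above.

We verify Gossen's law. Let $y$ be the midpoint of $x,z\in X$, and put $a=v(x)$, $c=v(y)$, and $b=v(z)$, where $a\le b$. By the definition of $v$,
\begin{equation}\label{ALT}
2c\ge a+b\quad\mbox{or}\quad 2g(c)\ge g(a)+g(b).
\end{equation}
Suppose that $F(c,a)<F(b,c)$. Then $c<b$, and (\ref{ALT}) gives $a<c$. Put $\delta=c-a$ and $\delta'=b-c$. From $(\delta')^{1+c}>\delta^{1+a}$, we obtain
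\[\delta'>\delta\exp\Big(\frac{\delta}{1+c}\log\frac1\delta\Big)\ge\delta+\frac{\delta^2}{2}\log\frac1\delta.\]
In particular, $2c<a+b$. Moreover, by (\ref{TAK}),
\begin{align*}
g(b)-2g(c)+g(a)&\ge\delta'-\delta+g(c+\delta)-2g(c)+g(c-\delta)\\
&=\delta'-\delta+\frac16\int_{c-\delta}^c(\tau(s+\delta)-\tau(s))ds>0.
\end{align*}
This contradicts (\ref{ALT}). Hence $[y,x]\ge [z,y]$.

Suppose that $\succsim$ has a concave utility function. It has the form $\varphi\circ v$, where $\varphi$ is strictly increasing. Restricting it to the edges $x_2=g(1/4)$ and $x_1=1/4$, we see that both $\varphi$ and $\psi=\varphi\circ g^{-1}$ are concave. On the interior of $J$, the right derivatives $\varphi'_+(s)$ and $\psi'_+(g(s))$ are therefore positive and nonincreasing, and their quotient is $g'(s)=1+\tau(s)/6$. Monotone functions are differentiable almost everywhere, and so $\tau$ is differentiable somewhere, a contradiction.

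\head{Counterexample for (b)} Suppose that no two elements of $S$ are multiplicatively independent. By prime factorization, they are all powers of one integer $q\ge 2$. Let $X=J$ be the unit interval and $v$ the identity. For $t>0$, define
\[\sigma(t)=2+\sin(2\pi\log_qt),\qquad \varphi_t(x)=x-\frac{\sigma(t)}{100}x^2.\]
Each $\varphi_t$ is strictly increasing and strictly concave, and $\varphi_{qt}=\varphi_t$. For $x>y$, put
\[Q(t)=\frac{\varphi_t(x)-\varphi_t(y)}{t}=\frac{x-y}{t}\Big(1-\frac{\sigma(t)(x+y)}{100}\Big).\]
The derivative of $\log Q$ with respect to $\log t$ is at most $-1+\frac{2\pi}{\log 2}\cdot\frac{2}{94}<0$. Hence there is a unique $t$ with $Q(t)=1$, which we take as $F(x,y)$. Then $F$ is continuous by the implicit function theorem, $0<F(x,y)\le x-y$, and
\begin{equation}\label{IMPL}
F(x,y)\gtreqless t\Leftrightarrow\varphi_t(x)-\varphi_t(y)\gtreqless t.
\end{equation}
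This gives the required monotonicity of $F$. If $x<z$, $y=(x+z)/2$, and $t=F(z,y)$, then $\varphi_t(y)-\varphi_t(x)>t$ by strict concavity. Thus $F(y,x)>t$, and Gossen's law holds.

Let $n$ be a power of $q$, and suppose that $F(a_{i+1},a_i)=t>0$ for $0\le i<n$. Then
\[\varphi_{nt}(a_n)-\varphi_{nt}(a_0)=\varphi_t(a_n)-\varphi_t(a_0)=nt,\]
and so $F(a_n,a_0)=nt$. Hence $n$-replication holds, and by (\ref{IMP}) we have an $(R,C,B)$-system.

Suppose that $u$ is a bisection utility, and fix $t>0$. For each large $k$, (\ref{IMPL}) shows that the points $\varphi_t^{-1}(itq^{-k})$, where $i\in\mathbb{Z}$ and $0\le itq^{-k}\le\varphi_t(1)$, form a standard sequence. Thus $u\circ\varphi_t^{-1}$ is affine on each member of an increasing sequence of grids with dense union. Since $u$ is strictly increasing, it is a positive affine transform of $\varphi_t$ on $0\le x<1$. This cannot hold for both $t=1$ and $t=q^{1/4}$, because $\sigma(1)=2$ and $\sigma(q^{1/4})=3$.

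\head{Counterexample for (c)} In view of (b), we may assume that $R=\emptyset$ and $C$ is finite. Let $L$ be a positive integer divisible by every element of $C$, and let $0<\varepsilon<1/(2+2\pi L)$. Again, let $X=J$ be the unit interval and $v$ the identity. For $h=x-y>0$, define
\[F(x,y)=h+\varepsilon h^2\sin\theta,\qquad\theta=\frac{2\pi Ly}{h}.\]
Then
\begin{align*}
\frac{\partial F}{\partial x}&=1+2\varepsilon h\sin\theta-2\pi L\varepsilon y\cos\theta>0,\\
\frac{\partial F}{\partial y}&=-1-2\varepsilon h\sin\theta+2\pi L\varepsilon x\cos\theta<0,
\end{align*}
and so $F$ has the required properties. The function $y\mapsto F(y+h,y)$ has period $h/L$. In particular, $F(y+2h,y+h)=F(y+h,y)$. By the monotonicity of $F$, the identity is therefore a bisection utility. It follows that Gossen's law holds, that $n$-balance holds for all $n$, and that the standard sequences are the arithmetic progressions. The same periodicity gives $n$-crossover whenever $n$ divides $L$.

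By Theorem 1(a), any representation would be affine. This is impossible, because $F(y+1/2,y)$ is not constant on $0\le y\le 1/2$. $\blacksquare$

\subsection{Proof of Theorem 4}
Theorem 1 covers connected spaces. Hence, suppose that $X$ is the disjoint union of nonempty open sets $X_0$ and $X_1$, and let $\chi$ be the indicator function of $X_1$.

For (a), give the pair $(x,y)$ the rank $0$, $1$, or $2$ according as $\chi(x)-\chi(y)$ is $0$, $-1$, or $1$. This system is continuous. It has the same ties as the system represented by $\chi$, and thus satisfies the crossover axiom. It has no representation, because both $[x,y]$ and $[y,x]$ exceed $\zero$ when $x\in X_0$ and $y\in X_1$.

For (b), suppose first that some continuous real function takes at least three values. It is nonconstant on one of the two parts, say $X_0$. Hence there is a continuous $f$ with $0\le f\le 1$ that is nonconstant on $X_0$ and zero on $X_1$. Put $g=f+3\chi$, and rank the pairs by the continuous function
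\[F(x,y)=\begin{cases}
3+f(y) & \mbox{if }x\in X_1\mbox{ and }y\in X_0,\\
g(x)-g(y) & \mbox{otherwise}.
\end{cases}\]
In the first case, $g(x)-g(y)=3-f(y)\ge 2$, and in the second, $g(x)-g(y)\le 1$. Thus $F$ has the same ties as $g(x)-g(y)$, and the crossover axiom holds. For each $y$, the function $F(\cdot,y)$ orders $X$ in the same way as $g$, and so consistency holds. However, if $x\in X_1$ and $y,y'\in X_0$ with $f(y)>f(y')$, then $y\succ y'$ and $[x,y]>[x,y']$. This rules out a representation.

Finally, suppose that no continuous real function on $X$ takes three values. Then $X_0$ and $X_1$ are connected, and every continuous real function on either of them is constant. Let $\ge$ satisfy the three axioms. By Theorem 1, applied to each part, $[x,x']=\zero$ whenever $x$ and $x'$ lie in the same part. By (\ref{SUB}), $[x,y]$ depends only on $\chi(x)$ and $\chi(y)$. By consistency, $[x,y]$ and $[y,x]$ either both equal $\zero$ or lie on opposite sides of it. Hence one of $\chi$, $-\chi$, and $0$ is a continuous representation. $\blacksquare$

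\section*{References}
\begin{description}
\item{[1]} Alt, F. 1936. \"Uber die Messbarkeit des Nutzens. Zeitschrift f\"ur National\"okonomie 7, 161-169.

\item{[2]} Aumann, G. 1937. Vollkommene Funktionalmittel und gewisse Kegelschnitteigenschaften. J. Reine Angew. Math. 176, 49-55.

\item{[3]} Caldini, G. 2023. On the Notion of Measurable Utility on a Connected and Separable Topological Space: An Order Isomorphism Theorem. arXiv:2301.01271.

\item{[4]} Eilenberg, S. 1941. Ordered Topological Spaces. Amer. J. Math. 63, 39-45.

\item{[5]} Furstenberg, H. 1967. Disjointness in Ergodic Theory, Minimal Sets, and a Problem in Diophantine Approximation. Math. Systems Theory 1, 1-49.

\item{[6]} Gerasimou, G. 2021. Simple Preference Intensity Comparisons. J. Econ. Theory 192.

\item{[7]} Hosoya, Y. 2022. An Axiom for Concavifiable Preferences in View of Alt's Theory. J. Math. Econ. 98. arXiv:2102.07237.

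\item{[8]} Kannai, Y. 1977. Concavifiability and Constructions of Concave Utility Functions. J. Math. Econ. 4, 1-56.

\item{[9]} Kiss, T. 2020. On the Balancing Property of Matkowski Means. arXiv:2010.01536.

\item{[10]} K\"obberling, V. 2006. Strength of Preference and Cardinal Utility. Econ. Theory 27, 375-391.

\item{[11]} Krantz, D. H., Luce, R. D., Suppes, P., Tversky, A. 1971. Foundations of Measurement, Vol. 1. Academic Press, New York.

\item{[12]} Shapley, L. S. 1975. Cardinal Utility from Intensity Comparisons. Report R-1683-PR, The Rand Corporation, Santa Monica.

\item{[13]} Takagi, T. 1903. A Simple Example of the Continuous Function without Derivative. Proc. Phys.-Math. Soc. Japan 1, 176-177.

\item{[14]} Wakker, P. 1988. The Algebraic versus the Topological Approach to Additive Representations. J. Math. Psychol. 32, 421-435.
\end{description}

\end{document}
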